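\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\E}{\mathcal{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\BV}{BV}
\DeclareMathOperator*{\esslimsup}{ess\,lim\,sup}

\begin{document}

\title[Conservation laws on manifolds with BV coefficients]{Scalar conservation laws on Riemannian manifolds with BV coefficients and fluxes of arbitrary growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
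We prove global well-posedness in $L^1$ for scalar conservation laws on a closed manifold with a time-dependent Riemannian metric. The volume density and the flux need only be of bounded variation, provided that the space-time divergence of the flux at a frozen state is integrable. The flux may be merely continuous in the unknown, and it is subject to no non-degeneracy condition and no growth condition. Solutions can then blow up and lose mass. We show that the supremum of the entropy subsolutions nevertheless equals the infimum of the entropy supersolutions. The resulting function depends contractively on the initial datum and satisfies the entropy inequalities wherever it is bounded. Under a one-sided Osgood condition, which is sharp, and for bounded data it is the unique bounded entropy solution.
\end{abstract}

\keywords{Conservation laws; Riemannian manifolds; BV vector fields; Measure-valued solutions; Blow-up}
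\subjclass{35L65; 58J45; 35B44}

\maketitle

\section{Introduction}

Transport on curved and moving domains is a common theme in continuum mechanics. Surfactants travel along the interface between two fluids, and water flows through fractures in rock. The domains met in practice often have edges, the velocity fields may contain shear layers, and strong compression may concentrate the transported quantity. Scalar conservation laws are the simplest nonlinear model in which these features can be studied together.

Let $M$ be a closed manifold carrying a Riemannian metric $g=g(t)$, $t\in I=(0,T)$, define $\lambda$ by $\pa_t dV_g=\lambda\,dV_g$, and let $f=f(x,t,u)$ be a family of vector fields on $M$. We study the Cauchy problem
\begin{equation}\label{eq:law}
\begin{aligned}
\pa_tu+\lambda\,u+\dv_g f(u)&=0&&\text{in }M\times I,\\
u(0)&=u_0&&\text{in }M.
\end{aligned}
\end{equation}
Lengeler and M\"uller \cite[Theorem 4.4]{LM} proved that \eqref{eq:law} has a unique bounded entropy solution if $g\in C^{1,1}$, $f,\pa_uf\in C^1$, $u_0\in L^\infty(M)$, and $\pa_u\dv_gf$ is bounded from below. Our main result, Theorem \ref{thm:main}, improves this in two ways.

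First, the metric and the flux may be discontinuous. We assume a condition of bounded variation in $(x,t)$, or in $x$ alone if the volume density is Lipschitz, together with the integrability of $\lambda k+\dv_gf(k)$ for constants $k$. Only continuity in $u$ is required. The precise hypotheses are (A1)--(A3) in Section \ref{sec:not}.

Second, we remove the growth condition altogether and admit all $u_0\in L^1(M)$. Bounded solutions need not exist in this generality, so we use a notion of solution modelled on Perron's method: a function that is the $L^1$ limit both of entropy subsolutions and of entropy supersolutions. We prove that it always exists, is unique, and enjoys $L^1$ contraction and comparison. It is an entropy solution wherever it is bounded, and it coincides with the bounded (even measure-valued) entropy solution whenever there is one. After blow-up it may lose mass, and it is then not a distributional solution across the blow-up set. Theorem \ref{thm:osgood} excludes blow-up under a sharp Osgood condition, which contains the growth condition of \cite{LM}.

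The proof has two main steps. The first is a Kato inequality for measure-valued solutions with a $\BV$ flux. It rests on the observation that, at almost every singular point, the derivatives of all the fields $f(\cdot,k)$ have a common normal direction, so that one anisotropic kernel serves for all states $k$. For the second step we confine $u$ to an interval by removing mass at its endpoints. The removed mass decreases when the interval grows, and its decrease controls the $L^1$ distance between the corresponding solutions. This closes the gap between subsolutions and supersolutions.

Conservation laws on manifolds were studied by Panov \cite{Pan97} and by Ben-Artzi and LeFloch \cite{BL}, and on moving hypersurfaces by Dziuk, Kr\"oner and M\"uller \cite{DKM}. LeFloch and Okutmustur \cite{LO} treat volume forms of limited regularity in the geometry-compatible setting. In Euclidean space, Kru\v zkov's theory \cite{Kru} has been extended to fluxes satisfying Lipschitz or one-sided Lipschitz conditions in $x$ \cite{KR,CK,Has}. These results exclude jumps. Our hypotheses do not literally contain those of \cite{KR,CK}, because we ask the derivative of the flux to be continuous in the state. For fluxes $b(x,t)h(u)$ with a Sobolev field $b$, Ben Belgacem and Jabin \cite{BJ} proved compactness of solutions. Crasta, De Cicco, De Philippis and Ghiraldin \cite{CDDG} obtained a Kato inequality, with a remainder on the jump set, for genuinely nonlinear SBV fluxes. Mitrovi\'c \cite{Mit} recently proved well-posedness without non-degeneracy for piecewise smooth fluxes with an invariant interval. These two papers, like \cite{AKR}, allow a singular divergence, which we do not. We allow instead singular parts of Cantor type and arbitrary jump sets, and we need neither non-degeneracy nor an invariant interval.

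Theories for integrable data are due to B\'enilan, Carrillo and Wittbold \cite{BCW} and, for heterogeneous fluxes, to Dalibard \cite{Dal}. The closest work on blow-up is that of Ghoshal, Sylla and Venkatesh \cite{GSV}. They show that for the flux $xu^2$ bounded data can blow up, that Kru\v zkov's inequalities then fail to single out a solution, and that weak solutions may fail to exist in their class. They restore well-posedness by a Lax-type condition in one space dimension, for a class of fluxes $b(x)h(u)$ with $h$ strictly convex. To our knowledge, Theorem \ref{thm:main} is the first global well-posedness result in any dimension without growth or structural conditions on the flux; this part is new even for smooth $g$ and $f$.

Several of our tools are borrowed. Doubling of variables comes from \cite{Kru}, and measure-valued solutions from \cite{DiP,Sze}; we combine them as in \cite{LM}. The treatment of the commutator follows the linear theory of DiPerna and Lions \cite{DL}, Bouchut \cite{Bou} and Ambrosio \cite{Amb}, including Ambrosio's use of Alberti's theorem \cite{Alb}. Obstacle problems were solved by penalization by L\'evi \cite{Lev}, and extremal entropy sub- and supersolutions were studied for homogeneous fluxes by Panov \cite{Pan02}.

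Section \ref{sec:not} contains the hypotheses and two lemmas. In Section \ref{sec:par} we solve an obstacle problem by parabolic regularization. The main theorem is proved in Section \ref{sec:wp}, and Section \ref{sec:bounds} is devoted to $L^\infty$ estimates and to examples.

\section{Notation and preliminary results}\label{sec:not}

Let $M$ be a smooth closed manifold of dimension $d$, let $T<\infty$, and set $Q:=M\times I$, with points $z=(x,t)$. We fix a smooth auxiliary metric, to which $dx$, $|\cdot|$, $\dv$ and $\Delta$ refer, and put $dz=dx\,dt$. We write $[r]^\pm:=\max(\pm r,0)$, and $\pi_J$ is the nearest-point projection of $\R$ onto a compact interval $J$. Define
\[
dV_{g(t)}=\rho(\cdot,t)\,dx,\qquad F:=\rho f,\qquad \bF(z,k):=\big(F(z,k),\,\rho(z)\,k\big).
\]
Then \eqref{eq:law} reads $\dv_z\bF(z,u)=\pa_t(\rho u)+\dv F(u)=0$. We take this as its meaning for rough coefficients. The metric enters only through $\rho$.

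For a measure $m$, the space $L^1(m;C(J))$ consists of the functions $\Phi(z,k)$ that are Borel in $z$, continuous in $k\in J$, and such that $\sup_{k\in J}|\Phi(\cdot,k)|$ is $m$-integrable. For Lebesgue measure on a set $\Omega$ we write $L^1(\Omega;C(J))$. Finite sums of products $\phi(z)h(k)$ with $\phi$ bounded are dense in this space, so translations in $z$ act continuously on it.

The following is assumed throughout, for every compact interval $J$.
\begin{itemize}
\item[(A1)] There are constants with $0<\rho_0\le\rho\le\rho_1$.
\item[(A2)] $F\in L^1(Q;C(J))$, and there is $\Lambda\in L^1(Q;C(J))$ such that
\[
k\,\pa_t\rho+\dv F(\cdot,k)=\Lambda(\cdot,k)\quad\text{in }\mathcal D'(Q)\text{ for all }k\in J.
\]
\item[(A3)] Every point of $M$ has a coordinate neighbourhood $U$ for which there are a finite measure $m\ge0$ on $U\times I$ and a matrix field $W\in L^1(m;C(J))$ such that one of the following holds:
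\begin{itemize}
\item[(a)] $D_z\bF(\cdot,k)=W(\cdot,k)\,m$ for all $k\in J$;
\item[(b)] $\rho$ is Lipschitz, $m=m_t\otimes dt$, and $D_xF(\cdot,t,k)=W(\cdot,t,k)\,m_t$ for almost all $t$ and all $k\in J$.
\end{itemize}
\end{itemize}
Nothing is assumed about the behaviour as $|k|\to\infty$. For smooth coefficients $\Lambda=\rho\,(\lambda k+\dv_gf(k))$.

Lipschitz metrics with $C^1$ fluxes satisfy (b), and in particular so do the data of \cite{LM}. Next, let $F=\sum_{i=1}^Nb_i(z)h_i(k)$ with continuous $h_i$ and $\dv b_i\in L^1(Q)$. Then (A2) and (a) hold if $\rho,b_i\in\BV(Q)$ and $\pa_t\rho\in L^1(Q)$, while (A2) and (b) hold if $\rho$ is Lipschitz and $b_i\in L^1(I;\BV(M))$. Case (a) also covers a moving polyhedral surface, parametrized smoothly face by face, with a flux that is $C^1$ on each closed face and whose conormal components match across the edges.

By (A1) and (A2) with $k=1$, the map $t\mapsto\rho(\cdot,t)$ has a representative that is weakly-$^*$ continuous on $[0,T]$. We always use this one, and it defines $dV_{g(0)}$. A \emph{test function} is a Lipschitz function with compact support in $M\times[0,T)$. For every test function and every $k$,
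\begin{equation}\label{eq:const}
\int_Qd\varphi(\bF(k))+\Lambda(k)\,\varphi\ dz+k\int_M\varphi(0)\,dV_{g(0)}=0 .
\end{equation}

A \emph{Young measure} is a weakly-$^*$ measurable family $\nu=(\nu_z)$ of probability measures supported in a fixed compact interval. We identify a function $u$ with $\delta_u$. For $u_0\in L^1(M)$ and $k\in\R$ set
\begin{align*}
\E_k^\pm(\nu,u_0;\varphi):={}&\pm\int_Q\Big\langle\nu_z,\one_{\{\pm(\,\cdot\,-k)>0\}}\Big(d\varphi\big(\bF(z,\cdot)-\bF(z,k)\big)-\Lambda(z,k)\,\varphi\Big)\Big\rangle\,dz\\
&+\int_M[u_0-k]^\pm\,\varphi(0)\,dV_{g(0)}.
\end{align*}
For $\mu\in L^1(Q)$, the notation $\E_k^\pm(\nu,u_0)\ge\mu$ means that $\E_k^\pm(\nu,u_0;\varphi)\ge\int_Q\mu\varphi\,dz$ for all nonnegative test functions. By approximation it suffices to check smooth ones. Since $\E_k^+$ only involves values above $k$, it is also defined for functions that are merely bounded above. It is nondecreasing in $u_0$ for $\varphi\ge0$, and right-continuous in $k$ by dominated convergence. Likewise $\E_k^-$ is defined for functions bounded below, is nonincreasing in $u_0$, and is left-continuous in $k$. The substitution $u\mapsto-u$, $F(k)\mapsto-F(-k)$ preserves (A1)--(A3) and exchanges the two signs.

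\begin{lemma}\label{lem:shift}
Let $\nu,\sigma$ be Young measures on an open set $\Omega\subset\R^n$, supported in $J$. Let $\Phi\in L^1(\Omega;C(J^2))$ vanish for $z$ outside a compact set. Then
\[
\lim_{h\to0}\int_\Omega\big|\langle\nu_z\otimes\sigma_{z-h},\Phi(z)\rangle-\langle\nu_z\otimes\sigma_z,\Phi(z)\rangle\big|\,dz=0 .
\]
\end{lemma}

\begin{proof}
For $\Phi=\phi(z)h_1(k_1)h_2(k_2)$ with $\phi$ bounded, this is the continuity of translations in $L^1_{\rm loc}$, applied to $z\mapsto\langle\sigma_z,h_2\rangle$. Such products span a dense subspace, and the integral is at most $2\norm{\Phi}_{L^1(\Omega;C(J^2))}$.
\end{proof}

We shall use Alberti's rank-one theorem \cite{Alb}: if $V\in\BV_{\rm loc}(\Omega;\R^p)$, then the matrix $dDV/d|DV|$ has rank one almost everywhere with respect to the singular part of $|DV|$. Call $\theta\in C_c^\infty(B_1)$, $B_1\subset\R^\ell$, a \emph{kernel} if $\theta\ge0$ and $\int\theta=1$. Fix a countable set $\mathcal T_\ell$ of kernels that is $C^1$-dense among all kernels.

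\begin{lemma}\label{lem:kernel}
Let $\Omega\subset\R^\ell$ be open and let $G\in L^1(\Omega;C(J))$ take values in $\R^\ell$. Assume that $DG(\cdot,k)=W(\cdot,k)\,m$ with $W\in L^1(m;C(J))$, and that $\dv G(\cdot,k)$ is absolutely continuous for all rational $k\in J$. Put
\begin{equation}\label{eq:kappa}
\kappa_\theta(z):=\int_{\R^\ell}\sup_{k\in J}\big|\nabla\theta(w)\cdot W(z,k)w\big|\,dw .
\end{equation}
If $Z$ is a Borel set of Lebesgue measure zero, then $\inf_{\theta\in\mathcal T_\ell}\kappa_\theta=0$ holds $m$-almost everywhere on $Z$.
\end{lemma}

\begin{proof}
Apply Alberti's theorem to $V=(G(\cdot,k),G(\cdot,k'))$ for all rational $k,k'\in J$. For $m$-almost every $z\in Z$, any two rows of any of the matrices $W(z,k)$, $k$ rational, are then linearly dependent. Also $\tr W(z,k)=0$ at almost all these points, since the divergence does not charge $Z$. By continuity both facts extend to all $k\in J$. Hence there is a unit vector $\xi$, depending on $z$ but not on $k$, with
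\[
W(z,k)w=(\xi\cdot w)\,\eta(k),\qquad\eta(k)\cdot\xi=0 .
\]
Fix a kernel $\theta_0$ and $0<\tau<1$, and let $\theta(w):=\tau^{-1}\theta_0(Lw)$, where $L\xi=\tau^{-1}\xi$ and $L$ is the identity on $\xi^\perp$. This is a kernel, $|\xi\cdot w|\le\tau$ on its support, and $\eta(k)\cdot\nabla\theta(w)=\tau^{-1}\eta(k)\cdot\nabla\theta_0(Lw)$. Therefore
\[
\kappa_\theta(z)\le\tau\,\sup_{k\in J}|\eta(k)|\ \norm{\nabla\theta_0}_{L^1}.
\]
Let $\tau\searrow0$, and note that $\kappa_\theta(z)$ is continuous in $\theta$ for the $C^1$ norm.
\end{proof}

Finally, we construct smooth coefficients in a way that respects (A2). For $t>T$ put $\rho(t)=\rho(T)$, $F=0$ and $\Lambda=0$. By the weak continuity of $\rho$, the identity in (A2) then holds on $M\times(0,\infty)$. Let $P_s$ be the heat semigroup of the auxiliary metric, acting on vector fields through the Hodge Laplacian. It satisfies $\dv P_sX=P_s\dv X$ and $|P_sX|\le e^{Cs}P_s|X|$. We mollify $\rho,F,\Lambda$ at scale $1/j$, in $t$ with a kernel that uses only later times and in $k$ with an even kernel, and then apply $P_{1/j}$. This gives smooth $\rho_j,F_j,\Lambda_j$ on $M\times[0,T]\times\R$ with $\rho_0\le\rho_j\le\rho_1$ and
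\begin{equation}\label{eq:moll}
\begin{gathered}
k\,\pa_t\rho_j+\dv F_j(k)=\Lambda_j(k),\qquad\rho_j(0)\overset{*}{\rightharpoonup}\rho(0),\\
\bF_j:=(F_j,\rho_jk)\to\bF,\quad\Lambda_j\to\Lambda\quad\text{in }L^1(Q;C(J))\text{ for every }J.
\end{gathered}
\end{equation}

\section{Parabolic regularization}\label{sec:par}

Without a growth condition there is no a priori bound in $L^\infty$. We enforce one by absorbing mass near two levels $a$ and $b$, and we keep track of the amount absorbed.

\begin{proposition}\label{prop:obst}
Let $u_0\in L^1(M)$ and $J=[a,b]$ with $a<0<b$. There are a Young measure $\nu$ supported in $J$ and nonnegative functions $\mu^+,\mu^-\in L^1(Q)$ such that
\begin{align}
\E_k^+(\nu,\pi_Ju_0)&\ge\mu^+\quad(a\le k<b),&\E_k^-(\nu,\pi_Ju_0)&\ge\mu^-\quad(a<k\le b),\label{eq:gain}\\
\E_k^+(\nu,\pi_Ju_0)&\ge-\mu^-\quad(k\in\R),&\E_k^-(\nu,\pi_Ju_0)&\ge-\mu^+\quad(k\in\R).\label{eq:loss}
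\end{align}
In particular $\E_k^+(\nu,\pi_Ju_0)\ge0$ for all $k\ge a$, and $\E_k^-(\nu,\pi_Ju_0)\ge0$ for all $k\le b$.
\end{proposition}

\begin{proof}
Choose a smooth $\zeta:\R\to[0,1]$ with $\zeta=0$ on $(-\infty,-1]$ and $\zeta=1$ on $[0,\infty)$. For large $j$ consider
\begin{equation}\label{eq:par}
\pa_t(\rho_ju_j)+\dv F_j(u_j)=\tfrac1j\Delta u_j-\mu_j^++\mu_j^-,\qquad u_j(0)=P_{1/j}\pi_Ju_0,
\end{equation}
where
\[
\mu_j^+:=\zeta\big(j(u_j-b)\big)\sqrt{\Lambda_j(b)^2+j^{-2}},\qquad
\mu_j^-:=\zeta\big(j(a-u_j)\big)\sqrt{\Lambda_j(a)^2+j^{-2}}.
\]
The left hand side of \eqref{eq:par} equals $\rho_j\pa_tu_j+du_j(\pa_kF_j(u_j))+\Lambda_j(u_j)$. So \eqref{eq:par} is a semilinear, uniformly parabolic equation with smooth coefficients that is affine in the gradient. The constant $a$ is a subsolution, the constant $b$ is a supersolution, and $a\le u_j(0)\le b$. By the maximum principle and standard parabolic theory \cite{LSU}, there is a smooth solution on $M\times[0,T]$ with values in $J$.

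Subtract the first identity in \eqref{eq:moll} from \eqref{eq:par} and multiply by $\pm\one_{\{\pm(u_j-k)>0\}}$. Use the chain rule for Lipschitz functions and Kato's inequality $\pm\one_{\{\pm v>0\}}\Delta v\le\Delta[v]^\pm$. For smooth test functions $\varphi\ge0$ we obtain
\begin{equation}\label{eq:parent}
\E_{k,j}^\pm(u_j,u_j(0);\varphi)\ge\pm\int_{\{\pm(u_j-k)>0\}}(\mu_j^+-\mu_j^-)\,\varphi\,dz-\frac1j\int_Q[u_j-k]^\pm\Delta\varphi\,dz,
\end{equation}
where $\E_{k,j}^\pm$ is formed with the smooth coefficients. The first term on the right is always at least $-\int_Q\mu_j^\mp\varphi\,dz$. If $a<k<b$ and $j$ is large, it equals $\int_Q\mu_j^\pm\varphi\,dz$.

The functions $\mu_j^\pm$ are dominated by sequences that converge in $L^1(Q)$, so they are equi-integrable. Along a subsequence, $\mu_j^\pm\rightharpoonup\mu^\pm$ in $L^1(Q)$ and $(u_j)$ generates a Young measure $\nu$. For all but countably many $k$ we have $\nu_z(\{k\})=0$ almost everywhere. For these $k$, by \eqref{eq:moll}, the left hand side of \eqref{eq:parent} converges to $\E_k^\pm(\nu,\pi_Ju_0;\varphi)$. This proves \eqref{eq:gain} and \eqref{eq:loss} for a dense set of $k$, and one-sided continuity in $k$ gives the stated ranges. The last assertion follows because $\E_k^+$ vanishes for $k\ge b$ and $\E_k^-$ vanishes for $k\le a$.
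\end{proof}

\section{Well-posedness}\label{sec:wp}

\begin{definition}\label{def:sol}
Let $u_0\in L^1(M)$.
\begin{enumerate}
\item A \emph{subsolution} is a function $\underline u\in L^1(Q)$, bounded above, with $\E_k^+(\underline u,u_0)\ge0$ for all $k\in\R$. A \emph{supersolution} is a function $\overline u\in L^1(Q)$, bounded below, with $\E_k^-(\overline u,u_0)\ge0$ for all $k\in\R$.
\item A \emph{measure-valued entropy solution} is a Young measure $\nu$ with $\E_k^\pm(\nu,u_0)\ge0$ for all $k\in\R$. If $\nu=\delta_u$, we call $u$ a \emph{bounded entropy solution}.
\item A \emph{generalized entropy solution} is a function $u$ that is the limit in $L^1(Q)$ of a sequence of subsolutions and also of a sequence of supersolutions.
\end{enumerate}
\end{definition}

The measure-valued entropy solutions of \cite{LM} satisfy (2), as one sees by choosing the entropies $[\,\cdot-k]^\pm$. For bounded $u_0$, taking $|k|$ large and using \eqref{eq:const} shows that a bounded entropy solution is a weak solution.

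The next two statements concern the following situation. We are given Young measures $\nu$ and $\sigma$, supported in compact intervals $J_1$ and $J_2$ containing $0$, data $u_0,v_0\in L^1(M)$, and functions $\alpha,\beta\in L^1(Q)$ of arbitrary sign, such that
\begin{equation}\label{eq:hyp}
\E_k^+(\nu,u_0)\ge-\alpha\ \text{ for }k\in J_2,\qquad\E_k^-(\sigma,v_0)\ge-\beta\ \text{ for }k\in J_1 .
\end{equation}
We denote the integration variables of $\nu$ and $\sigma$ by $k_1$ and $k_2$, and set $S:=\one_{\{k_1>k_2\}}$.

\begin{proposition}\label{prop:kato}
If \eqref{eq:hyp} holds, then
\begin{equation}\label{eq:kato}
\dv_z\big\langle\nu\otimes\sigma,\,S\,(\bF(k_1)-\bF(k_2))\big\rangle\le\alpha+\beta\quad\text{in }\mathcal D'(Q).
\end{equation}
\end{proposition}

\begin{proof}
The claim is local. Let $J\supset J_1\cup J_2$ be a compact interval. We work in $\Omega=U\times I\subset\R^n$, $n=d+1$, with $U$ as in (A3). After shrinking $U$ we absorb the smooth density of $dx$ into $\rho,F,\Lambda,\alpha,\beta$. This preserves the hypotheses, and all operators become Euclidean.

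\emph{Step 1: a common form for the two cases.} Define
\[
\begin{array}{lllll}
\text{in case (a):}&\ell=d+1,&G=\bF,&H=0,&(\tilde\alpha,\tilde\beta)=(\alpha,\beta),\\[1mm]
\text{in case (b):}&\ell=d,&G=\bF/\rho,&H=G\cdot\nabla_z\log\rho,&(\tilde\alpha,\tilde\beta)=(\alpha,\beta)/\rho.
\end{array}
\]
Then $\Gamma:=\dv_zG$ equals $\Lambda$ in case (a) and $\Lambda/\rho-H$ in case (b). Thus $G,H,\Gamma\in L^1(\Omega;C(J))$. Let $G'$ consist of the first $\ell$ components of $G$, and let $D'$ be the derivative in the first $\ell$ variables. In case (b) the remaining component of $G$ is $k$, which does not depend on $z$, and by the product rule $G'=f$ satisfies (A3)(b) with a new pair $W,m$. In both cases let $Z$ be a Lebesgue null Borel set carrying the singular part $m^s$ of $m$. Then
\begin{equation}\label{eq:dec}
D'G'(\cdot,k)=A(\cdot,k)\,dz+W(\cdot,k)\,m^s,\qquad A\in L^1(\Omega;C(J)),\quad\tr A=\Gamma .
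\end{equation}

Put $q(z):=q(z,k_1,k_2):=S\,(G(z,k_1)-G(z,k_2))$, which is continuous in $(k_1,k_2)$. Use \eqref{eq:hyp} with a nonnegative $\varphi\in C_c^\infty(\Omega)$ in case (a), and with $\varphi/\rho$ in case (b). For all $k_2\in J_2$ and all $k_1\in J_1$, respectively, we get
\begin{equation}\label{eq:two}
\begin{aligned}
\int_\Omega\big\langle\nu_z,\nabla\varphi\cdot q(z)-S\,(\Gamma(z,k_2)+H(z,k_1))\,\varphi\big\rangle+\tilde\alpha\varphi\ dz&\ge0,\\
\int_\Omega\big\langle\sigma_y,\nabla\varphi\cdot q(y)+S\,(\Gamma(y,k_1)+H(y,k_2))\,\varphi\big\rangle+\tilde\beta\varphi\ dy&\ge0 .
\end{aligned}
\end{equation}

\emph{Step 2: doubling of variables.} Fix $0\le\psi\in C_c^\infty(\Omega)$, $\theta\in\mathcal T_\ell$, and a kernel $\omega$ on $\R$. Write $\theta_\epsilon=\epsilon^{-\ell}\theta(\cdot/\epsilon)$ and $\omega_\delta=\delta^{-1}\omega(\cdot/\delta)$. In case (a) let $K:=\theta_\epsilon$ and $\delta:=0$. In case (b) let $K(x,t):=\theta_\epsilon(x)\,\omega_\delta(t)$. Here $0<\delta=\delta(\epsilon)\le\epsilon$ is so small that time shifts by at most $\delta$ change $G$ by at most $\epsilon^2$ in $L^1(\Omega';C(J))$, where $\Omega'\Subset\Omega$ is a fixed neighbourhood of the support of $\psi$.

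Insert $\varphi=\psi(z)K(z-y)$ in \eqref{eq:two}. Integrate the first inequality against $d\sigma_y(k_2)\,dy$ and the second against $d\nu_z(k_1)\,dz$, and add. This gives $L_\epsilon+R_\epsilon\ge0$, where
\begin{align*}
L_\epsilon:=\iint K(z-y)\Big(&\big\langle\nu_z\otimes\sigma_y,\nabla\psi(z)\cdot q(z)-\psi(z)\,S\,(H(z,k_1)-H(y,k_2))\big\rangle\\
&+\psi(z)\big(\tilde\alpha(z)+\tilde\beta(y)\big)\Big)\,dy\,dz,\\
R_\epsilon:=\iint\psi(z)\,\big\langle\nu_z&\otimes\sigma_y,\nabla K(z-y)\cdot(q(z)-q(y))\\
&+K(z-y)\,S\,(\Gamma(y,k_1)-\Gamma(z,k_2))\big\rangle\,dy\,dz .
\end{align*}
By continuity of translations we may replace $H(y,k_2)$, $\tilde\beta(y)$ and $\Gamma(y,k_1)$ by their values at $z$, with an error $o(1)$ as $\epsilon\searrow0$. All integrands are then continuous in $(k_1,k_2)$. Lemma \ref{lem:shift} shows that $L_\epsilon\to-\mathcal K(\psi)$, where $\mathcal K$ is the distribution
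\[
\mathcal K:=\dv_z\langle\nu\otimes\sigma,q\rangle+\big\langle\nu\otimes\sigma,S\,(H(k_1)-H(k_2))\big\rangle-\tilde\alpha-\tilde\beta .
\]

\emph{Step 3: the commutator.} Regard $\R^\ell$ as a subspace of $\R^n$, and substitute $y=z-h$ with $h=\epsilon w+\delta s\,e_n$. In case (b) the last component of $q(z)-q(y)$ vanishes, so no derivative of $\omega_\delta$ appears. Moreover, replacing $G'(z-h)$ by $G'(z-\epsilon w)$ costs $O(\epsilon)$ by the choice of $\delta$. With
\[
X_\epsilon(k):=X_\epsilon(z,w,k):=\epsilon^{-1}\big(G'(z,k)-G'(z-\epsilon w,k)\big)
\]
we therefore have in both cases
\begin{equation}\label{eq:R}
\begin{aligned}
R_\epsilon=o(1)+\iiint\psi(z)\Big\langle\nu_z\otimes\sigma_{z-h},\,S\,\Big(&\nabla\theta(w)\cdot\big(X_\epsilon(k_1)-X_\epsilon(k_2)\big)\\
+{}&\theta(w)\big(\Gamma(z,k_1)-\Gamma(z,k_2)\big)\Big)\Big\rangle\,dz\,dw\,\omega(s)\,ds .
\end{aligned}
\end{equation}
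For fixed $w$ and $k$, the measure $X_\epsilon\,dz$ is the average over $\tau\in(0,1)$ of the translates of $D'G'(\cdot,k)w$ by $\tau\epsilon w$. Following \eqref{eq:dec}, write
\[
X_\epsilon(z,w,k)=\int_0^1A(z-\tau\epsilon w,k)\,w\,d\tau+Y_\epsilon(z,w,k).
\]
Then $Y_\epsilon\,dz$ is the same average of the translates of $W(\cdot,k)w\,m^s$.

The first summand converges to $A(z,k)w$ in $L^1(\Omega';C(J))$, uniformly for $|w|\le1$. Replace $X_\epsilon$ by $A(z,k)w$ in \eqref{eq:R}. By Lemma \ref{lem:shift} and dominated convergence in $(w,s)$, we may then replace $\sigma_{z-h}$ by $\sigma_z$. The resulting integral is zero, because
\[
\int\nabla\theta(w)\cdot A(z,k)w\,dw=-\tr A(z,k)=-\Gamma(z,k).
\]

It remains to estimate the contribution of $Y_\epsilon$. Fix $w$. For each $k$, the measure $|\nabla\theta(w)\cdot Y_\epsilon(\cdot,w,k)|\,dz$ is bounded by the averaged translate of $\sup_{k'\in J}|\nabla\theta(w)\cdot W(\cdot,k')w|\,m^s$, and hence by the absolutely continuous part of that measure. This bound does not depend on $k$. Since $Y_\epsilon$ is continuous in $k$ for almost every $z$, we may take the supremum over rational $k$ and obtain
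\[
\int\psi\,\sup_{k\in J}|\nabla\theta(w)\cdot Y_\epsilon|\,dz\le\int\!\!\int_0^1\psi(z+\tau\epsilon w)\,d\tau\ \sup_{k\in J}|\nabla\theta(w)\cdot W(z,k)w|\,dm^s(z).
\]
Integrating in $w$ gives $\limsup_{\epsilon\searrow0}|R_\epsilon|\le2\int\psi\,\kappa_\theta\,dm^s$, with $\kappa_\theta$ as in \eqref{eq:kappa}.

\emph{Step 4: choice of the kernel.} We have shown that $\mathcal K\le2\kappa_\theta\,m^s$ for every $\theta\in\mathcal T_\ell$. So $\mathcal K$ is a Radon measure. As it does not depend on $\theta$, its positive part is at most $2\,(\inf_{\theta\in\mathcal T_\ell}\kappa_\theta)\,m^s$. The infimum vanishes $m^s$-almost everywhere. In case (a) this is Lemma \ref{lem:kernel}. In case (b) we apply that lemma to $f(\cdot,t,\cdot)$, $m_t$ and the slice $Z_t$, which is Lebesgue null for almost every $t$, and integrate in $t$. Hence $\mathcal K\le0$.

In case (a) this is \eqref{eq:kato}. In case (b) we have $S\,(H(k_1)-H(k_2))=q\cdot\nabla_z\log\rho$, and testing $\mathcal K\le0$ with the Lipschitz function $\rho\psi$ gives \eqref{eq:kato}.
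\end{proof}

\begin{lemma}\label{lem:contr}
Assume \eqref{eq:hyp}, and let $c:M\to J_1\cap J_2$ be measurable. Then
\begin{equation}\label{eq:init}
\begin{aligned}
\esslimsup_{t\searrow0}\int_M\langle\nu_t,[k_1-c]^+\rangle\,dV_{g(t)}&\le\int_M[u_0-c]^+\,dV_{g(0)},\\
\esslimsup_{t\searrow0}\int_M\langle\sigma_t,[c-k_2]^+\rangle\,dV_{g(t)}&\le\int_M[c-v_0]^+\,dV_{g(0)}.
\end{aligned}
\end{equation}
Let $N(t):=\int_M\langle\nu_t\otimes\sigma_t,[k_1-k_2]^+\rangle\,dV_{g(t)}$. Then $N(t)-\int_0^t\int_M(\alpha+\beta)\,dz$ is nonincreasing outside a null set, and for almost all $t$
\begin{equation}\label{eq:contr}
N(t)\le\int_M[u_0-c]^++[c-v_0]^+\ dV_{g(0)}+\int_0^t\!\!\int_M(\alpha+\beta)\,dz .
\end{equation}
\end{lemma}

\begin{proof}
Fix $k\in J_1\cap J_2$ and a Lipschitz function $\psi\ge0$ on $M$. Use \eqref{eq:hyp} with $\varphi=\chi(t')\psi(x)$, where $\chi$ approximates $\one_{[0,t]}$. The terms containing $F$, $\Lambda$ and $\alpha$ are integrable on $Q$, so their integrals over $M\times(0,t)$ tend to zero with $t$. Hence
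\[
\esslimsup_{t\searrow0}\int_M\langle\nu_t,[k_1-k]^+\rangle\,\psi\,dV_{g(t)}\le\int_M[u_0-k]^+\,\psi\,dV_{g(0)}.
\]
The factor of $\psi$ on the left is uniformly bounded, so the inequality extends to indicator functions $\psi$ of measurable sets. Summing over level sets gives the first line of \eqref{eq:init} for simple functions $c$, and uniform approximation gives it in general. The second line is proved in the same way.

Monotonicity follows by testing \eqref{eq:kato} with functions of $t$ alone. Together with \eqref{eq:init} and $[k_1-k_2]^+\le[k_1-c]^++[c-k_2]^+$, it yields \eqref{eq:contr}.
\end{proof}

\begin{lemma}\label{lem:comp}
Let $\underline u$ be a subsolution for $u_0$ and $\overline v$ a supersolution for $v_0$. Then $t\mapsto\int_M[\underline u-\overline v]^+\,dV_{g(t)}$ is, outside a null set, nonincreasing and bounded by $\int_M[u_0-v_0]^+\,dV_{g(0)}$.
\end{lemma}

\begin{proof}
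Let $J=[-R,R]$ with $\underline u\le R$ and $\overline v\ge-R$. For $k\in J$, projecting $\underline u$ onto $J$ does not change $\E_k^+$, and projecting $\overline v$ does not change $\E_k^-$. Also $[\pi_J\underline u-\pi_J\overline v]^+=[\underline u-\overline v]^+$. Apply Lemma \ref{lem:contr} to $\pi_J\underline u$ and $\pi_J\overline v$ with $J_1=J_2=J$, $\alpha=\beta=0$ and $c=\pi_Ju_0$, and let $R\to\infty$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Assume \textup{(A1)--(A3)}. For every $u_0\in L^1(M)$ the problem \eqref{eq:law} has a unique generalized entropy solution $u$. It has the following properties.
\begin{enumerate}
\item[(i)] $u$ lies above every subsolution and below every supersolution. Moreover $u\in L^\infty(I;L^1(M))$, and $u(t)\to u_0$ in $L^1(M)$ as $t\searrow0$ outside a null set.
\item[(ii)] If $v$ is the generalized entropy solution for $v_0\in L^1(M)$, then for almost all $0<s<t<T$
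\[
\int_M[u-v]^+\,dV_{g(t)}\le\int_M[u-v]^+\,dV_{g(s)}\le\int_M[u_0-v_0]^+\,dV_{g(0)}.
\]
In particular, $L^1$ contraction and the comparison principle hold.
\item[(iii)] Let $O\subset M\times[0,T)$ be relatively open, and suppose that the function $z\mapsto\sup_{|k|\le|u(z)|}|F(z,k)|$ is integrable on $O$, as is the case if $u$ is bounded on $O$. Then $\E_k^\pm(u,u_0;\varphi)\ge0$ for all $k$ and all nonnegative test functions supported in $O$.
\item[(iv)] If $u_0\in L^\infty(M)$ and $\nu$ is a measure-valued entropy solution, then $\nu=\delta_u$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: the obstacle solutions are functions.} For each $J=[a,b]$ with integers $a<0<b$, choose $\nu$ and $\mu_J^\pm$ as in Proposition \ref{prop:obst}. Apply \eqref{eq:contr} with $\sigma=\nu$, $J_1=J_2=J$, $\alpha=\beta=0$, and with both data and $c$ equal to $\pi_Ju_0$. We find $\langle\nu\otimes\nu,[k_1-k_2]^+\rangle=0$ almost everywhere. So $\nu=\delta_{u_J}$ for a function $u_J:Q\to J$.

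\emph{Step 2: the absorbed mass controls the distance.} Define
\[
E_J(t):=\int_M|u_0-\pi_Ju_0|\,dV_{g(0)}+\int_0^t\!\!\int_M(\mu_J^++\mu_J^-)\,dz\ \ge0 .
\]
Let $J'=[a',b']$ with $a'<a$ and $b<b'$. By \eqref{eq:gain} for $J'$ and \eqref{eq:loss} for $J$, condition \eqref{eq:hyp} holds for
\[
\nu=u_{J'},\quad J_1=J',\quad\alpha=-\mu_{J'}^+,\qquad\sigma=u_J,\quad J_2=J,\quad\beta=\mu_J^+,
\]
with the data $\pi_{J'}u_0$ and $\pi_Ju_0$. Thus \eqref{eq:contr} with $c=\pi_Ju_0$ gives
\[
\int_M[u_{J'}-u_J]^+\,dV_{g(t)}\le\int_M[u_0-b]^+-[u_0-b']^+\ dV_{g(0)}+\int_0^t\!\!\int_M(\mu_J^+-\mu_{J'}^+)\,dz .
\]
Exchanging the roles of the two solutions, now with $\alpha=\mu_J^-$ and $\beta=-\mu_{J'}^-$, we get
\[
\int_M[u_J-u_{J'}]^+\,dV_{g(t)}\le\int_M[a-u_0]^+-[a'-u_0]^+\ dV_{g(0)}+\int_0^t\!\!\int_M(\mu_J^--\mu_{J'}^-)\,dz .
\]
The sum of these inequalities is
\begin{equation}\label{eq:key}
\int_M|u_{J'}-u_J|\,dV_{g(t)}\le E_J(t)-E_{J'}(t)\quad\text{for almost all }t.
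\end{equation}
Let $e_J:=\int_IE_J\,dt$ and $e:=\inf_Je_J\ge0$. By \eqref{eq:key}, $e_{J'}\le e_J$ whenever $J$ lies in the interior of $J'$. Hence $e_J\to e$ as $a\to-\infty$ and $b\to\infty$, at arbitrary relative rates. We do not claim that $e=0$. Again by \eqref{eq:key}, $(u_{[-j,j]})_j$ is a Cauchy sequence in $L^1(Q)$. Its limit $u$ satisfies, for every $J$,
\begin{equation}\label{eq:lim}
\rho_0\norm{u-u_J}_{L^1(Q)}\le e_J-e,\qquad\int_M|u-u_J|\,dV_{g(t)}\le E_J(t)\ \text{ for almost all }t.
\end{equation}

\emph{Step 3: existence.} Fix $b\ge2$ and let $a'<a$. By the last assertion of Proposition \ref{prop:obst}, condition \eqref{eq:hyp} holds for $\nu=u_{[a',b]}$ and $\sigma=u_{[a,b]}$ with $\alpha=\beta=0$. Taking $c=\pi_{[a,b]}u_0\ge\pi_{[a',b]}u_0$ in \eqref{eq:contr} gives $u_{[a',b]}\le u_{[a,b]}$. For $a\le-2$ these functions are bounded in $L^1(Q)$, by \eqref{eq:lim} and $e_{[a,b]}\le e_{[-1,1]}$. So as $a\to-\infty$ they decrease to a function $\underline u_b\le b$, with convergence in $L^1(Q)$.

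For $k\ge a$ we have $[\pi_{[a,b]}u_0-k]^+\le[u_0-k]^+$, and so $\E_k^+(u_{[a,b]},u_0)\ge0$. This functional only involves values in $[k,b]$. By dominated convergence we obtain $\E_k^+(\underline u_b,u_0)\ge0$ whenever $\{\underline u_b=k\}$ is a null set, and by right-continuity we obtain it for all $k$. Thus $\underline u_b$ is a subsolution. By \eqref{eq:lim},
\[
\rho_0\norm{u-\underline u_b}_{L^1(Q)}\le\limsup_{a\to-\infty}\,(e_{[a,b]}-e)\longrightarrow0\qquad\text{as }b\to\infty .
\]
In the same way the functions $\overline u_a:=\lim_{b\to\infty}u_{[a,b]}$ are supersolutions, and they converge to the same function $u$ as $a\to-\infty$. Hence $u$ is a generalized entropy solution.

\emph{Step 4: uniqueness, \textup{(i)} and \textup{(ii)}.} Let $u$ and $v$ be any generalized entropy solutions for $u_0$ and $v_0$. Apply Lemma \ref{lem:comp} to subsolutions converging to $u$ and supersolutions converging to $v$. Along a subsequence they converge in $L^1(M)$ for almost every $t$, and (ii) follows. This implies uniqueness. Keeping one of the two functions in Lemma \ref{lem:comp} fixed proves the first claim of (i).

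The second inequality in \eqref{eq:lim} shows that $u\in L^\infty(I;L^1(M))$. By \eqref{eq:init} with $c=\pi_Ju_0$, we have $u_J(t)\to\pi_Ju_0$ in $L^1(M)$ as $t\searrow0$ outside a null set. Therefore
\[
\esslimsup_{t\searrow0}\norm{u(t)-u_0}_{L^1(M)}\le\rho_0^{-1}E_J(0)+\norm{u_0-\pi_Ju_0}_{L^1(M)},
\]
and the right hand side tends to zero as $J$ exhausts $\R$.

\emph{Step 5: \textup{(iii)} and \textup{(iv)}.} Take subsolutions $\underline u_j\to u$ in $L^1(Q)$ and almost everywhere. Since $\underline u_j\le u$, we have $\one_{\{\underline u_j>k\}}\to\one_{\{u>k\}}$ almost everywhere, and $|\underline u_j|\le\max(|k|,|u|)$ on $\{\underline u_j>k\}$. By dominated convergence, $\E_k^+(\underline u_j,u_0;\varphi)\to\E_k^+(u,u_0;\varphi)$ for $\varphi$ supported in $O$. Supersolutions give the inequality for $\E_k^-$, and (iii) is proved.

For (iv), apply \eqref{eq:contr} with $\sigma=\nu$ and $c=u_0$, on an interval containing $0$, the supports of $\nu$ and the range of $u_0$. As in Step 1, $\nu=\delta_v$ for a bounded function $v$. This function is both a subsolution and a supersolution, so $v=u$ by (i).
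\end{proof}

\section{Uniform estimates}\label{sec:bounds}

We now give a condition under which $u$ stays bounded, and thus solves \eqref{eq:law} in the usual sense.

\begin{theorem}\label{thm:osgood}
Assume \textup{(A1)--(A3)}. Let $0\le\gamma\in L^1(I)$, and let $\Theta:[0,\infty)\to(0,\infty)$ be continuous with $\int_0^\infty dk/\Theta(k)=\infty$. Suppose that for almost all $z=(x,t)$ and all $k\ge0$
\begin{equation}\label{eq:osgood}
\max\big(-\Lambda(z,k),\,\Lambda(z,-k)\big)\le\gamma(t)\,\Theta(k)\,\rho(z).
\end{equation}
Then for every $u_0\in L^\infty(M)$ there is a bounded entropy solution $u$, and it is unique among measure-valued entropy solutions. It satisfies $|u(\cdot,t)|\le y(t)$, where
\[
\int_{\norm{u_0}_{L^\infty}}^{y(t)}\frac{dk}{\Theta(k)}=\int_0^t\gamma(s)\,ds .
\]
For $u_0\in L^1(M)$ the generalized entropy solution is a limit in $L^\infty(I;L^1(M))$ of bounded entropy solutions, and $\int_Mu\,dV_{g(t)}=\int_Mu_0\,dV_{g(0)}$ for almost all $t$.
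\end{theorem}

\begin{proof}
The function $y$ is bounded and absolutely continuous, with $y'=\gamma\,\Theta(y)$. We claim that it is a supersolution. Let $\varphi\ge0$ be a smooth test function and put $r(t):=\int_M\varphi\,dV_{g(t)}$. Apply \eqref{eq:const} to products of $\varphi$ with functions of $t$. This shows that $r$ is absolutely continuous and that
\[
k\,r'(t)=\int_Md\varphi(\bF(k))+\Lambda(k)\,\varphi\ dx
\]
for almost all $t$ and, by continuity, for all $k$ simultaneously. We use this at the levels $k$ and $y(t)$, and then integrate by parts in $t$. Since $u_0\le y(0)$, we get
\begin{align*}
\E_k^-(y,u_0;\varphi)&\ge\int_{\{y<k\}}\Big((k-y)\,r'+\int_M\Lambda(y)\,\varphi\,dx\Big)\,dt+[k-y(0)]^+\,r(0)\\
&=\int_{\{y<k\}}\int_M\big(\rho\,y'+\Lambda(y)\big)\,\varphi\,dx\,dt\ \ge0 .
\end{align*}
By symmetry $-y$ is a subsolution. Theorem \ref{thm:main}(i) gives $|u|\le y$, and parts (iii) and (iv) give the first assertions. For $u_0\in L^1(M)$ we truncate the datum and use part (ii), together with the fact that bounded entropy solutions are weak solutions and so conserve mass.
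\end{proof}

Under the hypotheses of \cite{LM}, condition \eqref{eq:osgood} holds with $\Theta(k)=1+k$ and constant $\gamma$. So their existence and uniqueness theorem is a special case.

\begin{remark}
The divergence of $\int^\infty dk/\Theta$ is necessary in Theorem \ref{thm:osgood}. Let $\Theta$ be smooth, positive and even, with $T^*:=\int_0^\infty dk/\Theta<\infty$. On $M=\R/2\pi\mathbb Z$ take $\rho=1$, $u_0=0$ and $F=-p(x)\Theta(k)$, where $p$ is smooth and $p(x)=x$ for $|x|\le1$. Then \eqref{eq:osgood} holds with constant $\gamma$.

Suppose that $T>T^*$ and that $u$ is an entropy solution with $|u|\le R$. The solution of $y'=\Theta(y)$, $y(0)=0$, reaches $R+1$ at some time $t_1<T^*$, and it solves the equation classically for $|x|<1$, $t<t_1$. The proof of Proposition \ref{prop:kato} is local, so on this set $\pa_t|u-y|+\pa_xq\le0$. Here $|q|\le L|x||u-y|$ with $L:=\max_{|k|\le R+1}|\Theta'|$. Test with $\chi(e^{Lt}|x|)$, where $\chi\ge0$ is nonincreasing, equal to $1$ near $0$, and supported in $[0,1)$. We find $u=y$ near $x=0$ for $t<t_1$, which contradicts $|u|\le R$.
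\end{remark}

\begin{remark}
Mass can indeed be lost. The following is a periodic variant of the example in \cite{GSV}. On $M=\R/2\pi\mathbb Z$ let $\rho=1$, $F=-k^2\sin x$ and $u_0=1$. For $0<|x|<\pi$ put
\[
h(x):=\frac1{2\sqrt{\sin|x|}}\int_{|x|}^\pi\frac{ds}{\sqrt{\sin s}} .
\]
This function extends smoothly across $x=\pi$, behaves like a multiple of $|x|^{-1/2}$ near $0$, and satisfies $(h^2\sin x)'=-h$ for $x\ne0$. From $\sin s\le\pi-s$ we get $h\ge1$. Thus $\overline u:=h/(1+t)$ solves the equation classically for $x\neq0$. Each set $\{\overline u<k\}$ stays away from $x=0$, so $\overline u$ is a supersolution. Since $0$ is a subsolution, $0\le u\le h/(1+t)$, and therefore
\[
\int_Mu(t)\,dx\le\frac{\norm{h}_{L^1}}{1+t}.
\]
For large $T$ the mass is not conserved, and by Theorem \ref{thm:main}(iv) no bounded entropy solution exists. On the other hand $h^2\sin x$ is bounded, so by Theorem \ref{thm:main}(iii) the function $u$ satisfies all the entropy inequalities on the whole of $M\times[0,T)$.
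\end{remark}

\begin{remark}
Hypothesis (A3) cannot be dropped, even if it fails only at one time. Depauw \cite{Dep} constructed a bounded divergence-free field $b\in L^1_{\rm loc}((0,1];\BV)$ on the two-dimensional torus, together with a weak solution $v$ of $\pa_tv+\dv(bv)=0$ such that $|v|=1$ and $v(t)\rightharpoonup0$ as $t\searrow0$. Extend $b$ to $(-1,1)$ as an odd function of $t$, and $v$ as an even one. Then $v$ and $-\operatorname{sgn}(t)\,v$ are distinct weak solutions with the same value at $t=-1$. Both take only the values $\pm1$, on which every entropy is affine. So both are bounded entropy solutions for the flux $F=b\,k$.
\end{remark}

\end{document}
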